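# Optimal placement of a convex obstacle in a convex plane domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Soufi and Kiwan found the extremal orientations, for the first Dirichlet eigenvalue, of a dihedrally symmetric obstacle whose centre is pinned at the centre of a domain with the same symmetry. For convex sets we remove the pin. The concentric aligned position is the unique maximizer over all rigid motions, and every minimizing position touches the boundary. The main step needs neither symmetry nor smoothness: when a convex obstacle is translated inside a convex plane domain, the first eigenvalue has at most one critical point, and such a point is a nondegenerate global maximum.

## 1. Introduction

Fix $n\ge2$. A *profile* is a positive, continuous, even, $2\pi/n$-periodic function that is nonincreasing on $[0,\pi/n]$. Given profiles $\rho_K<\rho_D$, put
$$K=\{re^{i\theta}:0\le r\le\rho_K(\theta)\},\qquad D=\{re^{i\theta}:0\le r<\rho_D(\theta)\},\qquad K_t=e^{it}K .$$
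Every congruent copy of $K$ has the form $K_t+a$. Let
$$L(a,t)=\lambda_1\big(D\setminus(K_t+a)\big),$$
where $\lambda_1$ is the first Dirichlet eigenvalue of the Laplacian.

### Known results

El Soufi and Kiwan [8] posed the problem of optimizing $L$ over all positions of the obstacle in $D$, and solved it under the constraint $a=0$. They assume that $\partial K$ is $C^2$ and that $K_t\subset D$ for all $t$. Unless one of the sets is a disc, $L(0,t)$ then decreases strictly from the "ON" position $t=0$ to the "OFF" position $t=\pi/n$.

Chorwadwala and Roy [6] and Chorwadwala and Ghosh [5] studied off-centre dihedral obstacles when $D$ is a disc, the latter for the $p$-Laplacian. Anoop and Ashok Kumar [2] used polarization to prove monotonicity along certain translations and rotations, under Steiner or foliated Schwarz symmetry hypotheses.

For translations, Hersch [11] showed that the concentric position of two discs is maximal. Harrell, Kröger and Kurata [9] treated a ball in a convex domain with a hyperplane of symmetry: a maximizing ball is centred on the hyperplane, and a minimizing ball touches the boundary. Without symmetry, the reflection method leaves open the possibility of interior minimizers in the so-called heart of the domain. See Henrot [10, §3.5] for this problem, and El Soufi and Harrell [7] for the corresponding conjecture on the heat trace.

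Reflection arguments need a line that is compatible with both the obstacle and the domain. In general there is no such line, even for a tilted, off-centre square inside a square.

### New results

**Theorem A.** *Let $\rho_K<\rho_D$ be nonconstant profiles.*

1. *The function $L(0,\cdot)$ is nonincreasing on $[0,\pi/n]$. Moreover $L(0,t)<L(0,s)$ whenever $0\le s<t\le\pi/n$ and $K_s\subset D$.*

*Assume in addition that $K$ and $D$ are convex.*

2. *For all $(a,t)\in\mathbb R^2\times\mathbb R$ we have $L(a,t)\le L(0,0)$, with equality only if $K_t+a=K$.*
3. *On the open set of positions with $K_t+a\subset D$, the function $L$ has no local minimum, and its only local maximum is the position $K_t+a=K$. In particular, every position that minimizes $L$ subject to $K_t+a\subset\overline D$ touches $\partial D$.*

Part 1 is the theorem of [8] without its smoothness and free rotation hypotheses. Parts 2 and 3 are the main improvement. They apply, for example, to two regular $n$-gons of any size ratio, to two rectangles and to two ellipses. The OFF position, when it fits inside $D$, turns out to be a saddle of the full problem. Convexity of $D$ cannot be dropped from part 2 (see the end of §6).

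Parts 2 and 3 come from a theorem about arbitrary convex sets. By a *convex pair* we mean a compact convex set $K\subset\mathbb R^2$ with nonempty interior and a bounded open convex set $D\subset\mathbb R^2$, with areas $|K|<|D|$. Put
$$\Lambda(a)=\lambda_1\big(D\setminus(K+a)\big)\quad(a\in\mathbb R^2),\qquad A=\{a:K+a\subset D\}.$$
The set $A$ is open, and $\Lambda$ is smooth on it.

**Theorem B.** *Let $(K,D)$ be a convex pair.*

1. *If $a_0\in A$ is a critical point of $\Lambda$, then the Hessian of $\Lambda$ at $a_0$ is negative definite, and $\Lambda(a)<\Lambda(a_0)$ for all $a\in\mathbb R^2\setminus\{a_0\}$. Thus $\Lambda$ has at most one critical point in $A$, and its minimum over $\overline A$ is attained only where the obstacle touches $\partial D$.*
2. *If $K$ and $D$ are invariant under the same nontrivial rotation about $0$, then $\Lambda(a)\le\Lambda(0)$ for all $a$. If also $K\subset D$, the inequality is strict for $a\ne0$.*

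To my knowledge, Theorem B is new even when $K$ is a disc. In the plane, it removes the symmetry hypothesis from the boundary contact theorem of [9] and allows any convex obstacle. Part 2 also covers the case, excluded from Theorem A, in which one of the two convex sets is a disc.

**Method.** We write the Hessian of $\Lambda$ as an integral over $\partial D$ and show that it is definite by counting sign changes (§3). We then exclude saddles among positions where the obstacle meets $\partial D$ (§4), so that a mountain pass argument applies in the whole plane (§5). The sign count is in the spirit of the Radó–Kneser–Choquet theorem and its extension by Alessandrini and Nesi [1]. Cabré and Chanillo [4] used nodal sets to prove nondegeneracy, and then uniqueness, of critical points in a different problem. Section 6 uses polarization [2, 3] in the sectors of [8].

## 2. Preliminaries

Throughout, $\lambda$ is the first eigenvalue of the configuration under discussion, and a *solution* is a solution of $\Delta v+\lambda v=0$. We write
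$$Q(v,v')=\int(\nabla v\cdot\nabla v'-\lambda vv'),\qquad Q(v)=Q(v,v),\qquad W(v,v')=v\nabla v'-v'\nabla v .$$
If $v$ and $v'$ are solutions, then $\operatorname{div}W(v,v')=0$. On both $\partial K$ and $\partial D$, $\nu$ denotes the unit normal pointing out of the convex set.

Functions in $H^1_0$ are extended by zero. Our eigenfunctions are then continuous on $\mathbb R^2$, because each boundary point of their domain lies on a segment in the complement.

Let $U$ be connected with $\lambda_1(U)=\lambda$. Its *ground state* $u$ is its positive $L^2$-normalized first eigenfunction. On $H^1_0(U)$ we have $Q\ge0$, with equality only for multiples of $u$. Consequently the maximum principle for $\Delta+\lambda$ holds on every open $U'\subset U$ such that $U\setminus U'$ has interior points.

**Continuity.** For a convex pair, $\Lambda$ is continuous on $\mathbb R^2$. Upper semicontinuity follows by using compactly supported test functions. For lower semicontinuity, let $a_k\to a$. A subsequence of nonnegative normalized first eigenfunctions converges weakly in $H^1_0(D)$ and strongly in $L^2$, to a function that vanishes a.e. on $K+a$. Dilation about an interior point of $K+a$ shows that this limit lies in $H^1_0(\mathbb R^2\setminus(K+a))$. Hence it lies in $H^1_0(D\setminus(K+a))$, and $\Lambda(a)\le\liminf\Lambda(a_k)$.

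**Approximation.** Call a convex pair *regular* if both boundaries are real analytic with positive curvature. Every convex pair is approximated by regular pairs with $K_j\downarrow K$ and $D_j\uparrow D$. To construct them, convolve the support functions with the Poisson kernel, add small constants, and rescale slightly about interior points. A common rotational symmetry can be preserved. The sets $D_j\setminus(K_j+a)$ increase to $D\setminus(K+a)$, so by Dini's theorem
$$\Lambda_j\to\Lambda\quad\text{locally uniformly on }\mathbb R^2. \tag{1}$$

**A gluing identity.** Let $u$ be a first eigenfunction of $\Omega=D\setminus K$, and put $u^b=u(\cdot-b)$. Suppose that $\chi_0=\eta(1-\chi)$ and $\chi_1=\eta\chi$ are Lipschitz, and that $\chi_0\chi_1$ has compact support in $\Omega\cap(\Omega+b)$. Then $v_b=\chi_0u+\chi_1u^b$ satisfies
$$Q(v_b)=\int|u\nabla\chi_0+u^b\nabla\chi_1|^2-\int\eta^2\,\nabla\chi\cdot W(u,u^b). \tag{2}$$

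Indeed, testing the equation of $u$ with $\chi_0^2u$ gives $Q(\chi_0u)=\int u^2|\nabla\chi_0|^2$, and likewise for $\chi_1u^b$. Next, test the equation of $u$ with $\chi_0\chi_1u^b$, test that of $u^b$ with $\chi_0\chi_1u$, and add. This gives
$$2Q(\chi_0u,\chi_1u^b)=2\int uu^b\,\nabla\chi_0\cdot\nabla\chi_1+\int(\chi_1\nabla\chi_0-\chi_0\nabla\chi_1)\cdot W(u,u^b).$$
Finally, $\chi_1\nabla\chi_0-\chi_0\nabla\chi_1=-\eta^2\nabla\chi$.

## 3. Obstacles inside the domain

In this section $(K,D)$ is a convex pair with $K\subset D$, and $0$ is an interior point of $K$. Let $u$ be the ground state of $\Omega=D\setminus K$. Fix $\chi\in C_c^\infty(D)$ equal to $1$ near $K$, and set
$$[v,v']=\int\nabla\chi\cdot W(v,v').$$
For solutions $v,v'$ in $\Omega$ and a vector $f$, integration by parts gives
$$[\partial_fv,v']+[v,\partial_fv']=-\int\nabla(\partial_f\chi)\cdot W(v,v')=0. \tag{3}$$
Define $F\in\mathbb R^2$ by $F\cdot f=[u,\partial_fu]$.

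**Lemma 1.** *The function $\Lambda$ is smooth near $0$, and $\nabla\Lambda(0)=F$. If $F=0$, then for each $e\in\mathbb R^2$ there is a unique solution of the form*
$$y^e=\chi\partial_eu+h^e,\qquad h^e\in H^1_0(\Omega),\quad h^e\perp u .$$
*In that case the Hessian of $\Lambda$ at $0$ is $-2M$, where $M(e,f)=[y^e,\partial_fu]$.*

*Proof.* Pull back by $x\mapsto x+\chi(x)b$. This gives an analytic family of eigenvalue problems on $H^1_0(\Omega)$ with a simple lowest eigenvalue. So $\Lambda(b)$ and the pulled-back ground state depend smoothly on $b$. By interior regularity, the ground state $u(b;x)$ of $D\setminus(K+b)$ is jointly smooth in $(b,x)$ away from the boundary.

Formula (2) with $\eta=1$ gives $Q(v_b)=F\cdot b+O(|b|^2)$. Here $v_b\in H^1_0(D\setminus(K+b))$ and $\|v_b\|_2\to1$. Hence $\Lambda(b)\le\lambda+F\cdot b+o(|b|)$, which forces $\nabla\Lambda(0)=F$. The same argument at nearby points gives
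$$\partial_f\Lambda(b)=[u(b;\cdot),\partial_fu(b;\cdot)].$$

Suppose $F=0$, and let $\dot u$ be the derivative of $u(b;\cdot)$ at $b=0$ in the direction $e$. It is a solution, and $\dot u+\chi\partial_eu\in H^1_0(\Omega)$. So $y^e$ exists and equals $-\dot u$ up to a multiple of $u$. It is unique because $\lambda$ is simple. By (3) and $F=0$,
$$\partial_e\partial_f\Lambda(0)=[\dot u,\partial_fu]+[u,\partial_f\dot u]=2[\dot u,\partial_fu]=-2M(e,f).\qquad\square$$

### A determinant for regular pairs

Now let the pair be regular, with $F$ not necessarily zero. By Hopf's lemma, the measure $dm=|\nabla u|^2ds$ has positive density on $\partial\Omega$. For solutions that are smooth up to the boundary, the divergence theorem gives
$$[v,v']=-\int_{\partial K}W(v,v')\cdot\nu\,ds=-\int_{\partial D}W(v,v')\cdot\nu\,ds .$$
In particular we recover Hadamard's formula $F=\int_{\partial K}\nu\,dm=\int_{\partial D}\nu\,dm$.

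We extend $M$ to noncritical positions in a way that permits a homotopy argument. Put
$$X_e(x)=e-\tau_ex,\qquad \tau_e=\frac{F\cdot e}{\int_{\partial K}x\cdot\nu\,dm},\qquad \bar\nu=\frac{F}{m(\partial D)} .$$
Then $\int_{\partial K}X_e\cdot\nu\,dm=0$. By the Fredholm alternative there is a unique solution
$$y^e=\chi\,X_e\cdot\nabla u+h^e,\qquad h^e\in H_0^1(\Omega),\quad h^e\perp u .$$
It is linear in $e$, equals $|\nabla u|\,X_e\cdot\nu$ on $\partial K$, and vanishes on $\partial D$. Let $\varphi^e=\partial_\nu y^e/\partial_\nu u$ be the boundary value of $y^e/u$ on $\partial D$, and define
$$N(e,f)=\int_{\partial D}\varphi^e\,(\nu-\bar\nu)\cdot f\,dm=[y^e,\partial_fu]-(\bar\nu\cdot f)\int_{\partial D}\varphi^e\,dm . \tag{4}$$
The first integral does not change if a constant is subtracted from $\varphi^e$. If $F=0$, then $N=M$.

**Lemma 2.** *Let $e\neq0$, $\gamma\in\mathbb R$ and $z=y^e-\gamma u$. The closure of each component of $\{z>0\}$ contains a point of $\partial K$ at which $z>0$. The same holds for $-z$. Also, $\varphi^e$ is not constant on any arc.*

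*Proof.* If a component $G$ had no such point, then $z1_G\in H^1_0(\Omega)$ and $Q(z1_G)=Q(z,z1_G)=0$. So $z$ would be a multiple of $u$. This is impossible, since $z\not\equiv0$ on $\partial K$. If $\varphi^e=\gamma$ on an arc, then $z$ has zero Cauchy data there. Hence $z\equiv0$, which is again impossible. $\square$

**Lemma 3.** *For each $f\ne0$ there are a unit vector $e$ and a value $\gamma$ of $\varphi^e$ such that*
$$(\varphi^e-\gamma)\,(\nu-\bar\nu)\cdot f\ge0\quad\text{on }\partial D,$$
*and this product is not identically zero. Moreover, $\det N>0$.*

*Proof.* Let $e\ne0$. The subsets of $\partial K$ where $X_e\cdot\nu$ is positive and where it is negative are both arcs. This is clear if $\tau_e=0$. Otherwise $X_e\cdot\nu=\tau_e(x_1-x)\cdot\nu$ with $x_1=e/\tau_e$. This function has mean zero, so $x_1\notin K$, and the two arcs are separated by the points of contact of the tangents from $x_1$.

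By Lemma 2, the sets $\{y^e>\gamma u\}$ and $\{y^e<\gamma u\}$ are therefore connected, for every $\gamma$. It follows that $\varphi^e-\gamma$ cannot have signs $+,-,+,-$ at four cyclically ordered points of $\partial D$. Otherwise two disjoint arcs in $D$ would join interlacing pairs of boundary points.

The function $(\nu-\bar\nu)\cdot f$ has mean zero. So it has exactly two zeros $p_1,p_2$ on $\partial D$, and it has opposite signs on the two arcs between them. By linearity there is a unit vector $e$ with $\varphi^e(p_1)=\varphi^e(p_2)=:\gamma$.

If $\varphi^e$ exceeded $\gamma$ somewhere on each arc, we would have four alternating signs at a level slightly above $\gamma$. So $\varphi^e\le\gamma$ on one of the arcs. Similarly $\varphi^e\ge\gamma$ on one of the arcs. These are different arcs, because $\varphi^e$ is constant on neither. Replacing $(e,\gamma)$ by $(-e,-\gamma)$ if necessary proves the first claim. In particular $N(e,f)>0$, so $N$ is nonsingular.

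Deform $(K,D)$ by Minkowski combinations into the discs of radii $1$ and $2$ centred at $0$. All intermediate pairs are regular and satisfy the assumptions of this section, and $N$ varies continuously. For concentric discs, $N$ commutes with rotations. It is then a nonzero multiple of a rotation matrix, so its determinant is positive. Hence $\det N>0$ throughout the deformation. $\square$

### Removing the regularity assumption

**Proposition 4.** *For every convex pair, the Hessian of $\Lambda$ at a critical point in $A$ is positive definite or negative definite.*

*Proof.* We may assume the setting of Lemma 1, with $F=0$. We must show that $\det M>0$. Take regular approximations $\Omega_j=D_j\setminus K_j$, and use the same $\chi$ for all large $j$. Quantities belonging to $\Omega_j$ carry the index $j$, and $\lambda^{(j)}=\lambda_1(\Omega_j)$. We have $u_j\to u$ in $H^1$ and in $C^\infty_{\rm loc}(\Omega)$, so $F_j\to0$.

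We use the following observation.

$(*)$ *Let $O$ be a small disc centred on $\partial\Omega$. Let $z_j$ be smooth on $\overline{\Omega_j}\cap O$, satisfy $(\Delta+\lambda^{(j)})z_j=0$ there, and vanish on $\partial\Omega_j\cap O$. If the zero extensions converge to $z$ in $L^2(O)$, and $\int_{\partial\Omega_j\cap O}|\partial_\nu z_j|^2ds\to0$, then $z=0$ in $O$.*

Indeed, $(\Delta+\lambda^{(j)})z_j$ is a measure in $O$ with total variation $\int|\partial_\nu z_j|\,ds$. This tends to zero because the perimeters are bounded. So $z$ is a solution in all of $O$. It is analytic and vanishes on the nonempty open set $O\setminus\overline\Omega$, which proves $(*)$.

*Step 1: $N_j\to M$.* Applying $(*)$ to subsequences of $u_j$ shows that $m_j(\partial K_j)$ and $m_j(\partial D_j)$ are bounded away from zero. If $K$ contains the disc of radius $r_0$ about $0$, then $x\cdot\nu\ge r_0$ on $\partial K_j\cup\partial D_j$. Hence $\tau_{e,j}\to0$ and $\bar\nu_j\to0$.

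Put $g_j=X_{e,j}\cdot\nabla u_j$. Then
$$-(\Delta+\lambda^{(j)})h_j^e=2\nabla\chi\cdot\nabla g_j+g_j\Delta\chi+2\lambda^{(j)}\tau_{e,j}\,\chi u_j ,$$
and the right side converges in $L^2$. Since $h_j^e\perp u_j$ and $\lambda_2(\Omega_j)\ge\lambda_2(\Omega)>\lambda$, the functions $h_j^e$ are bounded in $H^1_0(\Omega)$. By the uniqueness in Lemma 1, they converge weakly to $h^e$. Thus $y_j^e\to y^e$ in $C^\infty_{\rm loc}(\Omega)$, and also in $L^2$ near $\partial D$.

Fix a closed convex curve in $\Omega$ that surrounds $\operatorname{supp}\chi$. On this curve $|y_j^e|\le C|e|u_j$, with $C$ independent of $j$. The maximum principle extends the bound to the region between the curve and $\partial D_j$. Hence $|\varphi_j^e|\le C|e|$. The last term of (4) is therefore $O(|F_j|)$, and $N_j\to M$. By Lemma 3, $\det M\ge0$.

*Step 2: $M$ is nonsingular.* Suppose $M(\cdot,f)=0$ for a unit vector $f$. Choose $e_j$ and $\gamma_j$ by Lemma 3. Along a subsequence, $e_j\to e$ and $\gamma_j\to\gamma$. Put $z_j=y_j^{e_j}-\gamma_ju_j$.

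Let $p$ be the point where the ray $\mathbb R_+f$ meets $\partial D$. If $x\in\partial D_j$ and $|x-p|<r_0/2$, then $p\cdot\nu(x)\ge r_0/2$. So for a small disc $O$ centred at $p$ and all large $j$, we have $(\nu-\bar\nu_j)\cdot f\ge c>0$ on $\partial D_j\cap O$. The sign condition of Lemma 3 and the bound on $\varphi_j^{e_j}$ give
$$\int_{\partial D_j\cap O}|\partial_\nu z_j|^2ds=\int_{\partial D_j\cap O}|\varphi_j^{e_j}-\gamma_j|^2dm_j\le C\,N_j(e_j,f)\to0 .$$
By $(*)$ and analyticity, $y^e=\gamma u$ in $\Omega$.

In a thin collar around $K$ we have $\chi=1$, so $\partial_eu=\gamma u-h^e$ there. In this collar $h^e$ is a solution, and it belongs to $H^1_0(\Omega)$. The maximum principle gives $|h^e|\le Cu$, and hence $|\partial_eu|\le Cu$ near $K$. But $u$ vanishes where the ray $\mathbb R_+e$ leaves $K$. By Gronwall's inequality it also vanishes just beyond that point, contradicting $u>0$. $\square$

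## 4. Obstacles that meet the boundary

Throughout this section the pair is regular. Call $a$ a *monotone point* if, for some vector $e$, the function $\Lambda$ is strictly increasing along all segments of direction $e$ in a neighbourhood of $a$.

**Proposition 5.** *If $K+a$ meets $D$, then $a$ is a monotone point, a strict local maximum or a strict local minimum of $\Lambda$.*

For $a\in A$ this follows from Lemma 1 and Proposition 4. In the remaining case we translate $K$ so that $a=0$. Thus $K\cap D\neq\emptyset$ and $K\not\subset D$.

### 4.1. Crescents

Use polar coordinates about a point of $D\cap\operatorname{int}K$, with radial functions $\rho_K$ and $\rho_D$. The analytic function $\rho_D-\rho_K$ is positive somewhere and has a zero. So $\Omega=D\setminus K$ has finitely many components, each of the form
$$U=\{\theta_1<\theta<\theta_2,\ \rho_K(\theta)<r<\rho_D(\theta)\},\qquad\theta_2-\theta_1\le2\pi .$$
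The boundary of $U$ consists of open arcs $\Gamma_K\subset\partial K$ and $\Gamma_D\subset\partial D$, together with two tips, which may coincide. We order both arcs by $\theta$.

The argument of $\nu$ is $\theta-\arctan(\rho'/\rho)$, which is strictly increasing in $\theta$. Let $I_K$ and $I_D$ be its ranges on the two arcs. Since $\rho_D'\ge\rho_K'$ at $\theta_1$ and $\rho_D'\le\rho_K'$ at $\theta_2$,
$$I_K\subset I_D,\qquad |I_D|\le2\pi. \tag{5}$$

Call $U$ *active* if $\lambda_1(U)=\lambda=\Lambda(0)$. Fix an active component $U$, with ground state $u$. Let $\zeta:\mathbb R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,1/3]$ and $\zeta=1$ on $[2/3,\infty)$. Put
$$w=\operatorname{dist}(\cdot,K)+\operatorname{dist}(\cdot,D^c),\qquad\chi=\zeta\big(\operatorname{dist}(\cdot,D^c)/w\big),\qquad\eta_\delta=\zeta(w/\delta).$$
On $\{w>0\}$ we have $|\nabla\chi|+|\nabla\eta_\delta|\le C/w$. Also $\chi=1$ near $\Gamma_K$ and $\chi=0$ near $\Gamma_D$. On $U$ we have $w\ge c(\rho_D-\rho_K)$, so the Poincaré inequality on radial segments gives
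$$\|\psi/w\|_2\le C\|\nabla\psi\|_2\qquad(\psi\in H^1_0(U)). \tag{6}$$

We claim that there is $\omega\in L^2(U)$ such that
$$|\nabla^lu(x')|\le\omega(x)\,w(x)^{2-l}\qquad\big(0\le l\le3,\ \ x,x'\in U,\ \ |x-x'|\le w(x)/10\big). \tag{7}$$
Only the tips need attention. Let $d$ be the distance to a tip, and let $q$ be the order of vanishing of $\rho_D-\rho_K$ there. Then $cd^q\le w\le2d$ near the tip. The angle of $U$ at the tip is less than $\pi$, and it is zero if $q\ge2$. Choose $\beta>1$ with $\pi/\beta$ larger than this angle, taking $\beta=2q$ if $q\ge2$.

In polar coordinates $(d,\vartheta)$ at the tip, with $\vartheta$ measured from the bisector, compare $u$ with the Bessel solution $J_\beta(\sqrt\lambda\,d)\cos\beta\vartheta$. The maximum principle gives $u\le Cd^\beta$. The disc of radius $w(x)/4$ about $x$ meets at most one of the curves $\partial K$ and $\partial D$. Rescaled Schauder estimates in this disc give (7) with $\omega=Cd^\beta/w^2$, which is square integrable.

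Call a solution $v$ in $U$ *admissible* if it is smooth up to $\Gamma_K\cup\Gamma_D$ and $v/w,\nabla v\in L^2(U)$. By (7), $u$ and $\partial_eu$ are admissible. Write $[v,v']=\int_U\nabla\chi\cdot W(v,v')$ as before. For admissible $v,v'$, the field $W=W(v,v')$ satisfies $W/w\in L^1(U)$. The divergence theorem, applied to $\eta_\delta\chi W$ and to $\eta_\delta(\chi-1)W$, gives
$$[v,v']=-\lim_{\delta\to0}\int_{\Gamma_K}\eta_\delta W\cdot\nu\,ds=-\lim_{\delta\to0}\int_{\Gamma_D}\eta_\delta W\cdot\nu\,ds .$$
Define $F$ by $F\cdot e=[u,\partial_eu]$, and let $dm=|\nabla u|^2ds$. Then
$$F=\int_{\Gamma_K}\nu\,dm=\int_{\Gamma_D}\nu\,dm. \tag{8}$$

By (7), $\chi\partial_eu\in H^1(U)$. Moreover,
$$Q(\chi\partial_eu,\psi)=[\partial_eu,\psi]\qquad(\psi\in H^1_0(U)).$$
For $\psi\in C_c^\infty(U)$ this follows by subtracting $Q(\partial_eu,\chi\psi)=0$, and (6) extends it to $H^1_0(U)$. For $\psi=u$ the value is $-F\cdot e$.

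So for $e\in F^\perp$, the Fredholm alternative gives a solution $y^e=\chi\partial_eu+h^e$ with $h^e\in H^1_0(U)$ and $h^e\perp u$. It is admissible by (6). It equals $|\nabla u|\,\nu\cdot e$ on $\Gamma_K$ and vanishes on $\Gamma_D$. Let $\varphi^e$ be the boundary value of $y^e/u$ on $\Gamma_D$.

For $e,f\in F^\perp$, put $M(e,f)=[y^e,\partial_fu]$. The preceding identities give, for every constant $\gamma$,
$$M(e,f)=Q(h^e,h^f)-\int_U|\nabla\chi|^2\,\partial_eu\,\partial_fu=\lim_{\delta\to0}\int_{\Gamma_D}\eta_\delta\,(\varphi^e-\gamma)\,\nu\cdot f\,dm. \tag{9}$$
In particular, $M$ is symmetric.

### 4.2. The sign of $M$

**Lemma 6.**

(a) *If $e\in F^\perp$ and $\nu\cdot e$ has exactly one zero on $\Gamma_D$, then $\varphi^e$ is strictly monotone and $M(e,e)>0$.*

(b) *If $F=0$, then $M$ is positive definite.*

*Proof.* Lemma 2 holds in $U$, with $\Gamma_K$ and $\Gamma_D$ in place of $\partial K$ and $\partial D$. The only additional point is that $z1_G\in H^1_0(U)$. This holds because $z/w\in L^2(U)$, so $z1_G$ is the $H^1$-limit of $\eta_\delta z1_G$. We deduce the following rule, for $e\ne0$.

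$(**)$ *If $\varphi^e-\gamma$ has alternating nonzero signs at points $p_1<\dots<p_k$ of $\Gamma_D$, then $\nu\cdot e$ has the same sequence of signs at some points $p_1'<\dots<p_k'$ of $\Gamma_K$.*

Indeed, by Lemma 2 we can join each $p_i$ to a point $p_i'\in\Gamma_K$ by a simple arc in $U$ along which, and at whose endpoint $p_i'$, the function $y^e-\gamma u$ has the given sign. Consecutive arcs are disjoint, so $p_i'<p_{i+1}'$.

(a) By (8), $\nu\cdot e$ changes sign on both arcs. By (5), it does so exactly once on each, and in the same direction. Replacing $e$ by $-e$ if necessary, we may assume that the sign pattern is $(-,+)$. By $(**)$, $\varphi^e$ is nondecreasing. It is constant on no arc, so it is strictly increasing. In (9), take $f=e$ and let $\gamma$ be the value of $\varphi^e$ at the zero of $\nu\cdot e$. This gives $M(e,e)>0$.

(b) Rotate coordinates so that $I_D=(-\ell,\ell)$ with $\ell\le\pi$. Part (a) applies to $e_0=(0,1)$. So $\varphi^{e_0}$ is strictly increasing and $M(e_0,e_0)>0$. Choose $f=(-1,\tau)$ with $M(e_0,f)=0$. Since $M$ is symmetric, it suffices to show that $M(f,f)>0$.

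For any $\tau'$, the function $-\cos\sigma+\tau'\sin\sigma$ has exactly two zeros in $(-\pi,\pi)$, and its sign pattern is $(+,-,+)$. By (8), $\nu\cdot f$ has a zero on $\Gamma_D$. If it had only one, then (9) and the monotonicity of $\varphi^{e_0}$ would give $M(e_0,f)\ne0$. So it has two zeros $p_1<p_2$, and it is negative exactly between them.

Since $\varphi^{e_0}(p_1)\ne\varphi^{e_0}(p_2)$, we can choose $e=f+se_0$ with $\varphi^e(p_1)=\varphi^e(p_2)=:\gamma$. The first coordinate of $e$ is $-1$, so $\nu\cdot e$ never shows the pattern $(-,+,-)$ on $\Gamma_K$. By $(**)$,
$$\varphi^e(p')\le\max\{\varphi^e(p),\varphi^e(p'')\}\qquad\text{whenever }p<p'<p''.$$
Hence $\varphi^e\le\gamma$ between $p_1$ and $p_2$. The inequality is strict at some point there, because $\varphi^e$ is constant on no arc. Applying the displayed inequality with $p'=p_1$ or $p'=p_2$ then shows that $\varphi^e\ge\gamma$ outside $[p_1,p_2]$.

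So $(\varphi^e-\gamma)\,\nu\cdot f$ is nonnegative and not identically zero. By (9), $M(f,f)=M(e,f)>0$. $\square$

### 4.3. A second-order test function

**Lemma 7.** *Let $0\ne b_k\to0$ with $b_k/|b_k|\to e$. Then $\Lambda(b_k)<\lambda$ for all large $k$ in each of the following cases:*

(a) *$F\cdot e<0$;*

(b) *$F\cdot e=0$, $M(e,e)>0$, and $F\cdot b_k\le0$ for all $k$.*

*Proof.* Write $b=b_k$, $\delta=100|b|$ and $\eta=\eta_\delta$. Put $v_b=\eta\big((1-\chi)u+\chi u^b\big)$.

On $\operatorname{supp}\eta$ we have $w\ge33|b|$. Hence $\chi=1$ on $(K+b)\cap\operatorname{supp}\eta$, while $\chi=0$ on $D^c\cap\operatorname{supp}\eta$. So the continuous $H^1$ function $v_b$ vanishes outside $D\setminus(K+b)$, and it belongs to $H^1_0(D\setminus(K+b))$. Points where $0<\chi<1$ lie in $\Omega$, at distance at least $w/3$ from $\partial\Omega$. Therefore (2) applies. We expand its two terms.

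The first term is the squared $L^2$ norm of
$$\eta(u^b-u)\nabla\chi+\big((1-\chi)u+\chi u^b\big)\nabla\eta .$$
By (7), the second summand has norm at most $C\delta^{-1}\|u\|_{L^2(\{w\le2\delta\})}=o(|b|)$. By (7) and dominated convergence, the first summand divided by $|b|$ tends to $-\partial_eu\,\nabla\chi$ in $L^2$.

For the second term of (2), write $u^b=u-\partial_bu+R$ on $U\cap\operatorname{supp}(\eta\nabla\chi)$. By (7),
$$\int\eta^2\,\nabla\chi\cdot W(u,\partial_bu)=F\cdot b+O\Big(|b|\int_{U\cap\{w\le\delta\}}w\,\omega^2\Big)=F\cdot b+o(|b|^2).$$
Also $|\nabla\chi\cdot W(u,R)|\le C|b|^2\omega^2$. By dominated convergence,
$$|b|^{-2}\int\eta^2\,\nabla\chi\cdot W(u,R)\to\tfrac12\int_U\nabla\chi\cdot W(u,\partial_e^2u).$$

This limit is zero. To see this, take coordinates with $e=(1,0)$ and put $V=W(u,\partial_1u)$. Since $\operatorname{div}V=0$, we have $W(u,\partial_1^2u)=\partial_1V=\nabla^\perp V_2$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Since $|V|\le Cw^2\omega^2$,
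$$\Big|\int_U\eta_\varepsilon\nabla\chi\cdot\nabla^\perp V_2\Big|=\Big|\int_U V_2\,\nabla\chi\cdot\nabla^\perp\eta_\varepsilon\Big|\le C\int_{U\cap\{w\le\varepsilon\}}\omega^2\to0\qquad(\varepsilon\to0).$$

We have shown that
$$Q(v_b)=F\cdot b+|b|^2\int_U|\nabla\chi|^2(\partial_eu)^2+o(|b|^2).$$
In case (a) this is negative for large $k$, so $\Lambda(b_k)<\lambda$.

In case (b), fix $\psi\in C_c^\infty(U)$. Near $\operatorname{supp}\psi$ we have $v_b=u-|b|\chi\partial_eu+o(|b|)$ in $H^1$. Hence
$$Q(v_b-|b|\psi)=F\cdot b+|b|^2\Big(\int_U|\nabla\chi|^2(\partial_eu)^2+2Q(\chi\partial_eu,\psi)+Q(\psi)\Big)+o(|b|^2).$$
Now $Q(\chi\partial_eu,h^e)=-Q(h^e)$. So by (9), the bracket tends to $-M(e,e)<0$ as $\psi\to h^e$ in $H^1_0(U)$. Choose $\psi$ for which the bracket is negative. For large $k$, the function $v_b-|b|\psi$ lies in $H^1_0(D\setminus(K+b))$ and has $Q<0$. $\square$

### 4.4. Proof of Proposition 5

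Let $U_i$ be the active components, with ground states $u_i$, vectors $F_i$ and forms $M_i$.

*Case 1: $0$ lies in the convex hull of the $F_i$.* Write $0=\sum_{i\in J}\mu_iF_i$, with $J\neq\emptyset$ and all $\mu_i>0$. We show that $0$ is a strict local maximum.

Suppose not. Then there are $0\ne b_k\to0$ with $\Lambda(b_k)\ge\lambda$ and $b_k/|b_k|\to e$. Lemma 7(a) gives $F_i\cdot e\ge0$ for all $i$. Hence $F_i\cdot e=0$ for all $i\in J$. After passing to a subsequence, there is a fixed $i\in J$ with $F_i\cdot b_k\le0$ for all $k$.

If $|J|=1$, then $F_i=0$, and $M_i(e,e)>0$ by Lemma 6(b). If $|J|\ge2$, then by (8) the function $\nu\cdot e$ has a zero on each of the disjoint arcs $\Gamma_D$ indexed by $J$. It has only two zeros on $\partial D$, so it has exactly one on each arc. Then $M_i(e,e)>0$ by Lemma 6(a). In both cases Lemma 7(b) gives a contradiction.

*Case 2: $0$ does not lie in the convex hull.* Choose a unit vector $e$ with $F_i\cdot e>0$ for all $i$. We claim that for $a$ near $0$, the vector $F'$ of any active component of $D\setminus(K+a)$ satisfies $F'\cdot e>0$. For $a\in A$, this vector is $F'=\nabla\Lambda(a)$.

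Let $a_k\to0$, and let $\tilde u_k$ be the ground state of such a component. Its vector is
$$F_k'=\int_{\partial D}|\nabla\tilde u_k|^2\,\nu\,ds,$$
with the gradient taken from inside $D$. By the continuity argument in §2, a subsequence of $\tilde u_k$ converges in $L^2$ to a normalized first eigenfunction of $\Omega$. This limit is $\sum c_iu_i$ with $\sum c_i^2=1$.

The domains satisfy a uniform exterior disc condition, and the $\tilde u_k$ are uniformly bounded. The standard barrier therefore bounds $|\nabla\tilde u_k|$ on $\partial D$ uniformly in $k$. The gradients converge at each point of $\partial D\setminus K$, by boundary Schauder estimates. At each point of $\partial D\cap\operatorname{int}K$ they vanish for large $k$. The remaining set $\partial D\cap\partial K$ is finite. By dominated convergence, $F_k'\to\sum c_i^2F_i$. This proves the claim.

By Lemma 1 or Lemma 7(a), every $a$ near $0$ now satisfies $\Lambda(a-se)<\Lambda(a)$ for all sufficiently small $s>0$. So on any closed segment of direction $e$ near $0$, the continuous function $\Lambda$ attains its minimum only at the initial point. Hence $0$ is a monotone point. $\square$

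## 5. Proof of Theorem B

**Lemma 8.** *Let $(K,D)$ be any convex pair. Let $\mathcal C$ be a circle, with $a_0$ inside it and $a_1$ outside it. Then*
$$\max_{\mathcal C}\Lambda\ge\min\{\Lambda(a_0),\Lambda(a_1)\},\qquad\min_{\mathcal C}\Lambda\le\Lambda(a_0). \tag{10}$$

*Proof.* By (1), we may assume that the pair is regular. We have $\Lambda\ge\lambda_1(D)$, with strict inequality exactly on the bounded open convex set $G=\{a:(K+a)\cap D\ne\emptyset\}$. Extend $\Lambda$ continuously to the sphere by setting $\Lambda(\infty)=\lambda_1(D)$.

Suppose the first inequality fails. Let $c$ be the supremum, over all paths from $a_0$ to $a_1$, of the minimum of $\Lambda$ on the path. Every such path crosses $\mathcal C$, and the segment $[a_0,a_1]$ lies in $G$. Therefore
$$\lambda_1(D)<c<\min\{\Lambda(a_0),\Lambda(a_1)\}.$$
In particular, Proposition 5 applies at every point of $\{\Lambda=c\}$.

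For $c'<c$, the component of $\{\Lambda\ge c'\}$ containing $a_0$ also contains $a_1$. The intersection $Z$ of these nested compact connected sets is compact and connected. It contains $a_0$ and $a_1$, and it lies in $\{\Lambda\ge c\}$.

Each $x\in Z$ has an open neighbourhood $V$ such that $V\cap\{\Lambda>c\}$ is connected and is dense in $V\cap\{\Lambda\ge c\}$. This is clear if $\Lambda(x)>c$. If $\Lambda(x)=c$, there are three cases.

- The point $x$ cannot be a strict local maximum, since it is not isolated in $Z$.
- If $x$ is a strict local minimum, take a small disc.
- If $x$ is a monotone point with direction $e$, take a thin rectangle parallel to $e$ on whose forward end $\Lambda>c$.

Thus each point of $Z$ lies in the closure of exactly one component of $\{\Lambda>c\}$, and this component is locally constant along $Z$. Since $Z$ is connected, $a_0$ and $a_1$ lie in the same component of the open set $\{\Lambda>c\}$. A path joining them in that component contradicts the definition of $c$.

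If the second inequality fails, apply the same argument to $-\Lambda$ and to paths from $a_0$ to $\infty$. The corresponding level of $\Lambda$ is at least $\min_{\mathcal C}\Lambda$, which exceeds both $\Lambda(a_0)$ and $\Lambda(\infty)=\lambda_1(D)$. So that level set lies in $G$. The conclusion of Proposition 5 is unchanged when $\Lambda$ is replaced by $-\Lambda$, and we reach the same contradiction. $\square$

*Proof of Theorem B(1).* By Proposition 4, the Hessian at $a_0$ is definite. The second inequality in (10) rules out a strict local minimum, so the Hessian is negative definite.

Given $a_1\ne a_0$, choose a small circle $\mathcal C$ about $a_0$, with $a_1$ outside it and $\max_{\mathcal C}\Lambda<\Lambda(a_0)$. The first inequality in (10) gives $\Lambda(a_1)\le\max_{\mathcal C}\Lambda<\Lambda(a_0)$.

In particular, $\Lambda$ has no local minimum in $A$. Its minimum over $\overline A$ is therefore attained only on $\partial A$, where the obstacle touches $\partial D$. $\square$

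*Proof of Theorem B(2).* First let the pair be regular. The function $\Lambda$ attains its maximum, and every maximizer lies in $G$. By Proposition 5, every maximizer is a strict local maximum. By (10), the maximizer is unique. It is therefore fixed by the rotation, so it is $0$. The inequality $\Lambda\le\Lambda(0)$ passes to all symmetric convex pairs by (1).

If $K\subset D$, then $\nabla\Lambda(0)$ is fixed by the rotation and so vanishes. Part 1 then gives strictness. $\square$

## 6. Proof of Theorem A

**Part 1.** Let $0\le s<t\le\pi/n$ and $\alpha=(s+t)/2$. Write $\Omega_s=D\setminus K_s$ and $\Omega_t=D\setminus K_t$. Let $S$ be the reflection $\theta\mapsto2\alpha-\theta$, so that $SK_s=K_t$. Let
$$H=\{re^{i\theta}:r>0,\ \sin n(\theta-\alpha)<0\}.$$
This is a union of $n$ sectors, and $SH$ is the union of the $n$ complementary open sectors.

A profile is a nondecreasing function of $\cos n\theta$. On $H$ we have
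$$\cos n\theta-\cos n(2\alpha-\theta)=-2\sin n\alpha\,\sin n(\theta-\alpha)>0,$$
$$\cos n(\theta-s)-\cos n(\theta-t)=-2\sin\tfrac{n(t-s)}2\,\sin n(\theta-\alpha)>0 .$$
Consequently
$$\rho_D(\theta)\ge\rho_D(2\alpha-\theta),\qquad\rho_K(\theta-s)\ge\rho_K(\theta-t)\qquad\text{on }H. \tag{11}$$

Each of these inequalities is strict somewhere in each sector of $H$. Otherwise, by reflection and periodicity, $\rho_D$ would have period $s+t$ or $\rho_K$ would have period $t-s$. A profile with a period outside $\frac{2\pi}n\mathbb Z$ has a period in $(0,\pi/n]$, and is then constant by monotonicity.

Let $u\ge0$ be a first eigenfunction of $\Omega_s$. By averaging, we may take it invariant under rotation by $2\pi/n$. Then $u=u\circ S$ on $\partial H$. Define
$$v=\max(u,u\circ S)\ \text{ on }H,\qquad v=\min(u,u\circ S)\ \text{ off }H .$$
The function $v$ is continuous and lies in $H^1(\mathbb R^2)$. It has the same $L^2$ norm and Dirichlet integral as $u$, since it only exchanges values at pairs of points $x,Sx$. By (11), it vanishes on $K_t$ and outside $D$. So $v\in H^1_0(\Omega_t)$, and $L(0,t)\le L(0,s)$.

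Suppose that $K_s\subset D$ and that equality holds. Then $u>0$ in $\Omega_s$, and $v$ is a first eigenfunction of $\Omega_t$. Let $\Sigma$ be a sector of $H$. The sets $\Sigma\cap\Omega_s\subset\Sigma\cap\Omega_t$ are both connected. Hence $v>0$ on $\Sigma\cap\Omega_t$, and $v-u$ is a nonnegative solution on $\Sigma\cap\Omega_s$.

Choose $\theta$ where the second inequality of (11) is strict. At $\rho_K(\theta-s)e^{i\theta}$ we have $u=0<v$, so $v-u$ is positive somewhere in $\Sigma\cap\Omega_s$. Now choose $\theta$ where the first inequality is strict. For $r$ slightly less than $\rho_D(\theta)$, the function $u\circ S$ vanishes at $re^{i\theta}$. So $v-u$ vanishes at a point of $\Sigma\cap\Omega_s$. This contradicts the strong maximum principle.

**Part 2.** Both $K_t$ and $D$ are invariant under rotation by $2\pi/n$. The function $L(0,\cdot)$ is even and $2\pi/n$-periodic. Theorem B(2) and part 1 therefore give
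$$L(a,t)\le L(0,t)\le L(0,0).$$
Suppose that $L(a,t)=L(0,0)$. Since $K\subset D$, part 1 with $s=0$ forces $t\in\frac{2\pi}n\mathbb Z$. Then $K_t=K\subset D$, and Theorem B(2) forces $a=0$.

**Part 3.** Let $(a,t)$ be a local extremum with $K_t+a\subset D$. Then $a$ is a critical point of $L(\cdot,t)$. By Theorem B(1), it is the unique maximizer of $L(\cdot,t)$. So $(a,t)$ is not a local minimum, and $a=0$ by symmetry.

We may assume $t\in[0,\pi/n]$. If $t>0$, then $K_s\subset D$ for all $s<t$ close to $t$. Part 1 gives $L(0,s)>L(0,t)$, so $(0,t)$ is not a local maximum. Hence $t=0$. $\square$

**Convexity of $D$ is needed in part 2.** Take the profile $\rho_D=\max(\varepsilon,\cos n\theta)$, and let $u_\varepsilon$ be the ground state of $D$. As $\varepsilon\to0$, both $\lambda_1(D)$ and $\|u_\varepsilon\|_\infty$ stay bounded. At the boundary point $\varepsilon e^{i\pi/n}$ there is an exterior cone of fixed size, so the boundary Hölder estimate gives $u_\varepsilon(0)\to0$. On the other hand, $\max u_\varepsilon\ge\pi^{-1/2}$. We can therefore fix $\varepsilon$ and $a\in D$ with $u_\varepsilon(a)>u_\varepsilon(0)$.

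By Ozawa's formula [12], removing a disc of radius $\delta$ centred at $x\in D$ raises $\lambda_1(D)$ by
$$\frac{2\pi u_\varepsilon(x)^2+o(1)}{|\log\delta|}\qquad(\delta\to0).$$
By domain monotonicity, the same expansion holds for $\delta K+x$, for any profile $\rho_K$. For small $\delta$, the position $\delta K+a$ thus gives a larger eigenvalue than the ON position. I do not know whether convexity of $K$ is also necessary in Theorem A.
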